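\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dxs}{d_{\chi^2}}
\newcommand{\dhel}{d_{\mathrm{H}}}
\newcommand{\dlt}{d_{\ell_2}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{How Simply Can Hellinger Distance be Tested?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much work does it take to test an unknown distribution $p$ on $n$ points against a known distribution $q$ in Hellinger distance?
Daskalakis, Kamath, and Wright proved that $O(\sqrt n/\ve^2)$ samples distinguish $\dxs(p,q)\le\ve^2$ from $\dhel(p,q)\ge\ve$.
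We give a self-contained proof of their theorem, with the same thresholds, in about a page.
The tester draws two independent empirical distributions $\hat p,\hat p'$ and accepts when
\[
\sum_{i=1}^n\frac{(\hat p_i-q_i)(\hat p_i'-q_i)}{\max\{q_i,\ve^2/n\}}\le\frac32\ve^2 .
\]
The proof needs no separate test for light elements, no reduction to a well-conditioned $q$, no Poisson sampling, and no third or fourth moments of the counts.
Changing the denominators gives their $\ell_2$-tolerant identity testers.
Learning the denominators from a pilot sample gives their equivalence testers for total variation and Hellinger distance.
\end{abstract}

\section{Introduction}\label{sec:intro}

A probabilistic model is useful only if it can be checked against data.
Suppose a model predicts that words occur in a text with frequencies $q$, while the true frequencies are $p$.
We would like to detect a bad model from a sample much smaller than the vocabulary.
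We would also like to accept a model that is only slightly wrong, since none is exactly right.
The two requirements may be measured in different distances $d_1$ and $d_2$, which leads to the following problems on the domain $[n]$.

\medskip\noindent\framebox{\begin{minipage}{0.97\textwidth}
\emph{Identity Testing}: The tester knows $q$ and draws independent samples from $p$.
It must accept with probability at least $2/3$ if $d_1(p,q)\le\ve_1$, and reject with probability at least $2/3$ if $d_2(p,q)\ge\ve_2$.
\end{minipage}}

\medskip\noindent\framebox{\begin{minipage}{0.97\textwidth}
\emph{Equivalence Testing}: The requirements are the same, but $q$ is also available only through samples.
\end{minipage}}

\medskip
Daskalakis, Kamath, and Wright~\cite{DKW18} determined which pairs of standard distances admit strongly sublinear testers.
Their main theorem is that $O(\sqrt n/\ve^2)$ samples suffice for identity testing of $\dxs(p,q)\le\ve^2$ against $\dhel(p,q)\ge\ve$.
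The difficulty lies in the \emph{light} elements, those with $q_i$ below about $\ve^2/n$.
A $\chi^2$-statistic that includes them can have arbitrarily large variance.
One that omits them can miss all of the Hellinger distance.

Our aim is to \emph{prove this theorem directly, with one statistic and one variance computation}.

\subsection{Results}\label{sec:results}

We reprove the main theorem of~\cite{DKW18} as Theorem~\ref{thm:main}.
The same computation yields their other four strongly sublinear bounds for total variation and Hellinger distance, for which we also keep their numbering.
In each case the tester estimates $\sum_i(p_i-q_i)^2/w_i$ for the weights $w$ listed in Table~\ref{tab:results}.
The sample complexities are those of~\cite{DKW18}; our contribution is the proofs.
We do not revisit the lower bounds or the estimation-based testers of that paper, whose proofs there are already short.

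\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}
\hline
Problem & Close & Far & Weight $w_i$ & Order of samples\\
\hline
Identity (Thm.~\ref{thm:main}) & $\dxs\le\ve^2$ & $\dhel\ge\ve$ & $\max\{q_i,\ve^2/n\}$ & $\sqrt n/\ve^2$\\
Identity (Thm.~\ref{thm:id-tv}) & $\dlt\le\frac{\ve}{\sqrt n}$ & $\dtv\ge\ve$ & $\max\{q_i,1/n\}$ & $\sqrt n/\ve^2$\\
Identity (Thm.~\ref{thm:id-h}) & $\dlt\le\frac{\ve^2}{\sqrt n}$ & $\dhel\ge\ve$ & $\max\{q_i,\ve^2/n\}$ & $\sqrt n/\ve^2$\\
\hline
Equivalence (Thm.~\ref{thm:eq-tv}) & $\dlt\le\frac{\ve}{\sqrt n}$ & $\dtv\ge\ve$ & $(N_i+1)/k$ & $\max\bigl\{\frac{n^{2/3}}{\ve^{4/3}},\frac{n^{1/2}}{\ve^2}\bigr\}$\\
Equivalence (Thm.~\ref{thm:eq-h}) & $\dlt\le\frac{\ve^2}{5\sqrt n}$ & $\dhel\ge\ve$ & $(N_i+1)/k$ & $\min\bigl\{\frac{n^{2/3}}{\ve^{8/3}},\frac{n^{3/4}}{\ve^2}\bigr\}$\\
\hline
\end{tabular}
\caption{The five testers. Here $N_i$ counts the occurrences of $i$ among $k$ pilot samples from $(p+q)/2$.}
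\label{tab:results}
\end{table}

The simplifications are the following.
\begin{enumerate}
\item \emph{Light elements need no extra step.}
The tester of~\cite{DKW18} drops them from the statistic and runs a second test on their total mass.
That test needs its own concentration bound and its own completeness proof, and joining the two tests needs distance inequalities for restrictions of distributions.
We keep every element and put a floor under its denominator.
Comparing the mean with Hellinger distance then comes down to the inequality $h^2/t\ge h-t/4$ (Lemma~\ref{lem:mean}).

\item \emph{The variance needs only the variance of a sample average.}
The proof in~\cite{DKW18} imports an exact Poisson variance formula from~\cite{ADK15}, bounds its two terms in turn, and then treats the two hypotheses separately.
Our statistic is linear in each half of the sample, so its variance is bounded from scratch by conditioning on one half (Proposition~\ref{prop:var}).
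The bound involves a single norm, which one triangle inequality controls for every $p$ (Lemma~\ref{lem:noise}).

\item \emph{Equivalence testing needs no case analysis.}
The proofs in~\cite{DKW18} import moment bounds for a ratio statistic from~\cite{CDVV14}.
They argue separately for sample sizes below and above $n$, and for heavy and light elements.
Section~\ref{sec:eq} makes neither distinction.
\end{enumerate}

\subsection{Related Work}\label{sec:related}

Sublinear identity testing in total variation distance goes back to Batu et al.~\cite{BFFKRW01}, and its sample complexity is $\Theta(\sqrt n/\ve^2)$~\cite{Pan08,VV17}.
Acharya, Daskalakis, and Kamath~\cite{ADK15} added $\chi^2$-tolerance, and~\cite{DKW18} strengthened the soundness to Hellinger distance.
For equivalence testing, Chan et al.~\cite{CDVV14} found the optimal bound in total variation.
Diakonikolas and Kane~\cite{DK16} proved the Hellinger lower bound and matched it up to logarithmic factors.

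There is a second route to theorems like Theorem~\ref{thm:main}: first build a $\chi^2$-versus-$\chi^2$ tester whose cost depends on $\min_i q_i$, and then reduce to it.
B\u{a}descu, O'Donnell, and Wright~\cite{BOW19} take this route for quantum states.
De Palma, Fanizza, Mowry, and O'Donnell~\cite[Appendix~A]{DFMO25} take it classically.
They use an unbiased estimator built from two samples of each of many non-identical sources, and they recover Theorem~\ref{thm:main} with sharper constants.
Theirs is the closest earlier proof of the theorem that we know.
The usual reduction on this route mixes $p$ and $q$ with the uniform distribution, and then appeals to data processing for $\chi^2$-divergence and the triangle inequality for Hellinger distance.
Our argument has no reduction, and it also reaches the sharper constants (Remark~\ref{rem:gap}).
Both papers package Chebyshev's inequality much as we do in Corollary~\ref{cor:test}.

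The two features of our statistic have precedents.
Balakrishnan and Wasserman~\cite{BW19} truncate the denominators of the $\chi^2$-statistic at $1/n$ to test in total variation; these are the weights we use for Theorem~\ref{thm:id-tv}.
Kim~\cite{Kim18} studies related weighted $U$-statistics.
Diakonikolas, Kane, and Pensia~\cite{DKP23} simplify Gaussian mean testing by taking the inner product of two independent sample means, and we borrow that device.

The pilot weights in Section~\ref{sec:eq} are a weighted form of the flattening of~\cite{DK16}.
Weights learned by sample splitting are used for total variation in~\cite{KBW22}.
The closest work to that section is Svetlichnyy's recent paper~\cite{Sve26} on quantum and classical independence testing in Hellinger distance.
It uses a quadratic statistic with regularized weights, compares its mean with Hellinger distance without bucketing, and controls the classical variance through inverse moments of add-one estimates.
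Our proof of Theorem~\ref{thm:eq-h} shares this strategy.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and carries out the variance computation.
Section~\ref{sec:id} treats identity testing, and Section~\ref{sec:eq} treats equivalence testing.
The whole proof of the main theorem consists of inequality~\eqref{eq:linear}, Proposition~\ref{prop:var}, Corollary~\ref{cor:test}, and Section~\ref{sec:id-main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ and $q$ are distributions on $[n]$ and $0<\ve\le1$.
(For $\ve>1$ the far case of each theorem is empty.)
Division of vectors is coordinatewise.

\begin{definition}
The \emph{total variation}, \emph{$\ell_2$}, and \emph{Hellinger} distances and the \emph{$\chi^2$-divergence} are given by
\begin{align*}
\dtv(p,q)&=\tfrac12\|p-q\|_1, & \dlt(p,q)&=\|p-q\|_2,\\
\dhel^2(p,q)&=\frac12\sum_i(\sqrt{p_i}-\sqrt{q_i})^2, & \dxs(p,q)&=\sum_i\frac{(p_i-q_i)^2}{q_i},
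\end{align*}
where $0/0=0$ and $x/0=\infty$ for $x>0$.
\end{definition}

\begin{definition}
For positive weights $w_1,\dots,w_n$, which will be clear from context, the \emph{weighted squared distance} is
\[
D=\sum_i\frac{(p_i-q_i)^2}{w_i}.
\]
\end{definition}

Let $\hat p$ be the empirical distribution of $m$ independent samples from $p$, so that $\E[\hat p]=p$.
For $f\in\mathbb R^n$, the sum $\sum_i f_i\hat p_i$ is an average of $m$ independent copies of $f_X$ with $X\sim p$.
Therefore
\begin{equation}\label{eq:linear}
\Var\Bigl[\sum_i f_i\hat p_i\Bigr]\le\sum_i\frac{p_i}{m}f_i^2 .
\end{equation}
A bound of this form is all that is needed to estimate $D$.

\begin{proposition}\label{prop:var}
Let $A$ be a random vector with mean $p-q$, and let $v\in[0,\infty)^n$ satisfy $\Var[\sum_i f_iA_i]\le\sum_i v_if_i^2$ for all $f\in\mathbb R^n$.
Let $B$ be an independent copy of $A$, and put
\[
Z=\sum_i\frac{A_iB_i}{w_i},\qquad s=\|v/w\|_2 .
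\]
Then $\E[Z]=D$ and $\Var[Z]\le2sD+s^2$.
\end{proposition}
\begin{proof}
Write $\Delta=p-q$.
Given $A$, the statistic $Z$ is linear in $B$ with coefficients $A_i/w_i$.
Its conditional mean $\sum_i A_i\Delta_i/w_i$ is linear in $A$ and has expectation $D$.
Applying the hypothesis to both linear forms,
\[
\Var[Z]=\Var\bigl[\E[Z\mid A]\bigr]+\E\bigl[\Var[Z\mid A]\bigr]
\le\sum_i\frac{v_i\Delta_i^2}{w_i^2}+\sum_i\frac{v_i\,\E[A_i^2]}{w_i^2}.
\]
The hypothesis for a coordinate vector $f$ gives $\E[A_i^2]\le\Delta_i^2+v_i$.
Since each $v_i/w_i$ is at most $s$,
\[
\Var[Z]\le2\sum_i\frac{v_i}{w_i}\cdot\frac{\Delta_i^2}{w_i}+\sum_i\frac{v_i^2}{w_i^2}\le2sD+s^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:test}
In the setting of Proposition~\ref{prop:var}, let $\theta>0$ and suppose that $s\le\max\{D,\theta\}/500$.
Then, with probability at least $4/5$:
\begin{itemize}
\item if $D\le\theta$, then $Z<\frac87\theta$;
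\item if $D\ge\frac74\theta$, then $Z>\frac32\theta$.
\end{itemize}
\end{corollary}
\begin{proof}
By Chebyshev's inequality, $|Z-D|<\max\{D,\theta\}/7$ except with probability at most $49\bigl(\frac2{500}+\frac1{500^2}\bigr)<\frac15$.
This gives $Z<\frac87\theta$ in the first case and $Z>\frac67D\ge\frac32\theta$ in the second.
\end{proof}

The next comparison is used only for Theorems~\ref{thm:id-tv}--\ref{thm:eq-h}.

\begin{proposition}\label{prop:compare}
For all positive weights, $\displaystyle\frac{4\dtv^2(p,q)}{\sum_i w_i}\le D\le\frac{\dlt^2(p,q)}{\min_i w_i}$.
\end{proposition}
\begin{proof}
Cauchy--Schwarz gives $\|p-q\|_1^2\le D\sum_i w_i$.
The upper bound holds term by term.
\end{proof}

\section{Upper Bounds for Identity Testing}\label{sec:id}

The three identity testing theorems of~\cite{DKW18} are stated here with their original thresholds.

\begin{theorem}[Main theorem]\label{thm:main}
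For every known $q$, a tester with $O(\sqrt n/\ve^2)$ samples from $p$ can tell apart:
\begin{itemize}
\item (close) $\dxs(p,q)\le\ve^2$;
\item (far) $\dhel(p,q)\ge\ve$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:id-tv}
For every known $q$, a tester with $O(\sqrt n/\ve^2)$ samples from $p$ can tell apart:
\begin{itemize}
\item (close) $\dlt(p,q)\le\ve/\sqrt n$;
\item (far) $\dtv(p,q)\ge\ve$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:id-h}
For every known $q$, a tester with $O(\sqrt n/\ve^2)$ samples from $p$ can tell apart:
\begin{itemize}
\item (close) $\dlt(p,q)\le\ve^2/\sqrt n$;
\item (far) $\dhel(p,q)\ge\ve$.
\end{itemize}
\end{theorem}

All three use Algorithm~\ref{alg:id}.
Section~\ref{sec:id-main} proves the first, and Section~\ref{sec:id-l2} proves the other two.

\subsection{Identity Testing with Hellinger Distance and \texorpdfstring{$\chi^2$}{Chi-Squared}-Tolerance}\label{sec:id-main}

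\begin{algorithm}[H]
\caption{Identity tester with floor $t$}\label{alg:id}
\begin{algorithmic}[1]
\State Set $w_i=\max\{q_i,t\}$ and $m=\lceil1000\sqrt n/\ve^2\rceil$
\State Form independent empirical distributions $\hat p,\hat p'$, each from $m$ samples of $p$
\State $Z\gets\sum_i(\hat p_i-q_i)(\hat p_i'-q_i)/w_i$
\State \Return \textsc{Accept} if $Z\le\frac32\ve^2$, and \textsc{Reject} otherwise
\end{algorithmic}
\end{algorithm}

By~\eqref{eq:linear}, Proposition~\ref{prop:var} applies with $A=\hat p-q$, $B=\hat p'-q$, and $v=p/m$.
It remains to bound $D$ and $s$.

\begin{lemma}\label{lem:mean}
For every $t>0$, we have $2\dhel^2(p,q)-nt/4\le D\le\dxs(p,q)$.
\end{lemma}
\begin{proof}
The upper bound holds because $w_i\ge q_i$.
For the lower bound, let $h_i=(\sqrt{p_i}-\sqrt{q_i})^2$, so that
\[
(p_i-q_i)^2=h_i(\sqrt{p_i}+\sqrt{q_i})^2\ge h_i\max\{q_i,h_i\}.
\]
If $w_i=q_i$, the $i$th term of $D$ is therefore at least $h_i$.
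If $w_i=t$, it is at least $h_i^2/t$, which is at least $h_i-t/4$ because $(h_i-t/2)^2\ge0$.
Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:noise}
If $t\ge\ve^2/n$, then $s\le\max\{D,\ve^2\}/500$.
\end{lemma}
\begin{proof}
By the triangle inequality, and then $w_i\ge q_i$ and $w_i\ge t$,
\[
ms=\Bigl\|\frac pw\Bigr\|_2\le\Bigl\|\frac qw\Bigr\|_2+\Bigl\|\frac{p-q}{w}\Bigr\|_2\le\sqrt n+\sqrt{D/t}.
\]
As $m\ge1000\sqrt n/\ve^2$ and $t\ge\ve^2/n$, this gives $s\le(\ve^2+\ve\sqrt D)/1000\le\max\{D,\ve^2\}/500$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:id} with $t=\ve^2/n$.
By Lemma~\ref{lem:noise}, Corollary~\ref{cor:test} applies with $\theta=\ve^2$.
\begin{itemize}
\item If $\dxs(p,q)\le\ve^2$, then $D\le\ve^2$ by Lemma~\ref{lem:mean}, so the tester accepts with probability at least $4/5$.
\item If $\dhel(p,q)\ge\ve$, then $D\ge2\ve^2-\frac14\ve^2=\frac74\ve^2$ by Lemma~\ref{lem:mean}, so it rejects with probability at least $4/5$.
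\end{itemize}
The tester draws $2m=O(\sqrt n/\ve^2)$ samples.
\end{proof}

\begin{remark}[Running time]
The tester of~\cite{DKW18} runs in time linear in its sample size, and the adjustment used there works here as well.
When $Z$ is expanded, the only part that involves unsampled elements is the constant $\sum_i q_i^2/w_i$.
Replacing this constant by $1$ raises $Z$ by $\sum_{i:q_i<t}q_i(1-q_i/t)$, which lies in $[0,\ve^2/4]$ for $t=\ve^2/n$.
The tester remains correct because $\frac87+\frac14<\frac32$.
Given the sample counts, it now needs only $O(m)$ arithmetic operations and lookups of $q$.
\end{remark}

\begin{remark}[Sharper thresholds]\label{rem:gap}
For any fixed $\gamma\in(0,1)$, the close case can be widened to $\dxs(p,q)\le(2-\gamma)\ve^2$.
Take $t=\gamma\ve^2/n$ and $m=\lceil C\sqrt n/\ve^2\rceil$.
Lemma~\ref{lem:mean} gives $D\le(2-\gamma)\ve^2$ in the close case and $D\ge(2-\gamma/4)\ve^2$ in the far case.
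The proof of Lemma~\ref{lem:noise} gives $s\le2\max\{D,\ve^2\}/(C\sqrt\gamma)$.
For $C$ large in terms of $\gamma$, Chebyshev's inequality yields $|Z-D|<\frac\gamma8\max\{D,\ve^2\}$ with probability at least $4/5$.
The threshold $(2-\gamma/2)\ve^2$ then separates the two cases.
\end{remark}

\subsection{Identity Testing with \texorpdfstring{$\ell_2$}{l2} Tolerance}\label{sec:id-l2}

By Lemma~\ref{lem:noise} and Corollary~\ref{cor:test}, it suffices to choose $t\ge\ve^2/n$ so that $D\le\ve^2$ in the close case and $D\ge\frac74\ve^2$ in the far case.

\begin{proof}[Proof of Theorem~\ref{thm:id-tv}]
Take $t=1/n$.
Then $\sum_i w_i\le2$, so Proposition~\ref{prop:compare} gives $2\dtv^2(p,q)\le D\le n\,\dlt^2(p,q)$.
Thus $D\le\ve^2$ in the close case and $D\ge2\ve^2$ in the far case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id-h}]
Take $t=\ve^2/n$.
In the close case, Proposition~\ref{prop:compare} gives $D\le\dlt^2(p,q)/t\le\ve^2$.
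In the far case, Lemma~\ref{lem:mean} gives $D\ge\frac74\ve^2$.
\end{proof}

\section{Upper Bounds for Equivalence Testing}\label{sec:eq}

We turn to unknown $q$.
The next two theorems appear in~\cite{DKW18} with the smaller tolerances $\ve/(2\sqrt n)$ and $\ve^2/(32\sqrt n)$, respectively.

\begin{theorem}\label{thm:eq-tv}
A tester with $O\bigl(\max\{n^{2/3}/\ve^{4/3},\,n^{1/2}/\ve^2\}\bigr)$ samples from unknown $p$ and $q$ can tell apart:
\begin{itemize}
\item (close) $\dlt(p,q)\le\ve/\sqrt n$;
\item (far) $\dtv(p,q)\ge\ve$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:eq-h}
A tester with $O\bigl(\min\{n^{2/3}/\ve^{8/3},\,n^{3/4}/\ve^2\}\bigr)$ samples from unknown $p$ and $q$ can tell apart:
\begin{itemize}
\item (close) $\dlt(p,q)\le\ve^2/(5\sqrt n)$;
\item (far) $\dhel(p,q)\ge\ve$.
\end{itemize}
\end{theorem}

Both use Algorithm~\ref{alg:eq}, which learns its weights from the mixture $u=(p+q)/2$.
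A sample from $u$ is obtained by tossing a fair coin and sampling from $p$ or $q$ accordingly.
The algorithm draws $k+4m$ samples in all.

\begin{algorithm}[H]
\caption{Equivalence tester with pilot size $k$ and scale $\theta$}\label{alg:eq}
\begin{algorithmic}[1]
\State Draw $k$ pilot samples from $u$, and let $N_i$ count those equal to $i$
\State Set $w_i=(N_i+1)/k$ and $m=\lceil5500\sqrt{\min\{k,n\}}/\theta\rceil$
\State Form independent empirical distributions $\hat p,\hat p'$ of $p$ and $\hat q,\hat q'$ of $q$, each from $m$ fresh samples
\State $Z\gets\sum_i(\hat p_i-\hat q_i)(\hat p_i'-\hat q_i')/w_i$
\State \Return \textsc{Accept} if $Z\le\frac32\theta$, and \textsc{Reject} otherwise
\end{algorithmic}
\end{algorithm}

\subsection{Some facts about the weights}

Condition on the pilot sample.
By~\eqref{eq:linear} and the independence of $\hat p$ and $\hat q$, Proposition~\ref{prop:var} applies with $A=\hat p-\hat q$, $B=\hat p'-\hat q'$, and $v=2u/m$.
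Both $D$ and $s=\frac2m\|u/w\|_2$ are now functions of the pilot sample.
We control $s$ with the standard inverse moments of a binomial variable, familiar from the analysis of add-one estimators~\cite{KOPS15}.

\begin{proposition}\label{prop:pilot}
$\E\bigl[\|u/w\|_2^2\bigr]\le\min\{k,2n\}$.
\end{proposition}
\begin{proof}
If $N\sim\mathrm{Bin}(k,x)$ and $j\in\{1,2\}$, then
\[
\E\left[\frac{(k+1)\cdots(k+j)\,x^j}{(N+1)\cdots(N+j)}\right]
=\sum_{r=0}^k\binom{k+j}{r+j}x^{r+j}(1-x)^{k-r}\le1 .
\]
We apply this to $u_i^2/w_i^2=(ku_i)^2/(N_i+1)^2$.
Since $(N_i+1)^2\ge N_i+1$, the case $j=1$ gives $\E[u_i^2/w_i^2]\le ku_i$.
Since $(N_i+1)^2\ge\frac12(N_i+1)(N_i+2)$, the case $j=2$ gives $\E[u_i^2/w_i^2]\le2$.
Sum each bound over $i$.
\end{proof}

\begin{corollary}\label{cor:eq}
Algorithm~\ref{alg:eq} accepts with probability at least $2/3$ if $k\,\dlt^2(p,q)\le\theta$.
It rejects with probability at least $2/3$ if $\Pr[D<\frac74\theta]\le\frac1{15}$.
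\end{corollary}
\begin{proof}
By Proposition~\ref{prop:pilot} and Markov's inequality, with probability at least $14/15$,
\[
s\le\frac2m\sqrt{30\min\{k,n\}}\le\frac{\theta}{500},
\]
and then Corollary~\ref{cor:test} applies.
Under the first hypothesis, $D\le\theta$ always holds, by Proposition~\ref{prop:compare} and $w_i\ge1/k$.
Under the second, $D\ge\frac74\theta$ fails with probability at most $1/15$.
In either case the error probability is at most $\frac1{15}+\frac1{15}+\frac15=\frac13$.
\end{proof}

\subsection{Equivalence Testing with Total Variation Distance}

\begin{proof}[Proof of Theorem~\ref{thm:eq-tv}]
Take
\[
k=\min\bigl\{n,\lceil n^{2/3}/\ve^{4/3}\rceil\bigr\},\qquad\theta=\frac{k\ve^2}{n}.
\]
In the close case, $k\,\dlt^2(p,q)\le\theta$.
In the far case, since $\sum_i w_i=1+n/k\le2n/k$, Proposition~\ref{prop:compare} gives $D\ge2\theta$ for every pilot sample.
Corollary~\ref{cor:eq} shows that the tester is correct.
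The pilot size $k$ is within the claimed bound, and so is $m$, because
\[
\frac{\sqrt{\min\{k,n\}}}{\theta}=\frac{n}{\ve^2\sqrt k}\le\max\left\{\frac{n^{1/2}}{\ve^2},\frac{n^{2/3}}{\ve^{4/3}}\right\}.\qedhere
\]
\end{proof}

\subsection{Equivalence Testing with Hellinger Distance}

The following lemma takes the place of Lemma~\ref{lem:mean} when the weights are random.

\begin{lemma}\label{lem:inverse}
If $H=2\dhel^2(p,q)$ is positive, then $\displaystyle\E[1/D]\le\frac1{2H}+\frac{n}{kH^2}$.
\end{lemma}
\begin{proof}
Let $a_i=(\sqrt{p_i}-\sqrt{q_i})/(\sqrt{p_i}+\sqrt{q_i})$, with $a_i=0$ when $p_i=q_i=0$.
Then $H=\sum_i(p_i-q_i)a_i$, so Cauchy--Schwarz gives $H^2\le D\sum_i w_ia_i^2$.
We have $\E[w_i]=u_i+1/k$, as well as $u_ia_i^2\le\frac12(\sqrt{p_i}-\sqrt{q_i})^2$ and $a_i^2\le1$.
Hence
\[
H^2\,\E[1/D]\le\sum_i\Bigl(u_i+\frac1k\Bigr)a_i^2\le\frac H2+\frac nk.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq-h}]
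Take
\[
k=\left\lceil\min\left\{\frac{n^{2/3}}{\ve^{8/3}},\frac{n^{3/4}}{\ve^2}\right\}\right\rceil,\qquad\theta=\frac{k\ve^4}{25n}.
\]
In the close case, $k\,\dlt^2(p,q)\le\theta$.
In the far case $H\ge2\ve^2$, and since $k\le2n/\ve^2$, Lemma~\ref{lem:inverse} gives
\[
\E[1/D]\le\frac1{4\ve^2}+\frac{n}{4k\ve^4}\le\frac{3n}{4k\ve^4}=\frac{3}{100\,\theta}.
\]
By Markov's inequality, $\Pr[D<\frac74\theta]\le\frac74\cdot\frac3{100}<\frac1{15}$.
Corollary~\ref{cor:eq} shows that the tester is correct.
Finally, $m=O(k)$, because
\[
\frac{\sqrt{\min\{k,n\}}}{\theta}=25k\cdot\min\left\{\frac{n}{k^{3/2}\ve^4},\frac{n^{3/2}}{k^2\ve^4}\right\}
\]
and the choice of $k$ makes one of the two entries of the minimum at most $1$.
\end{proof}

\end{document}
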